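\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\benu}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}
\newcommand{\eenu}{\end{enumerate}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\sle}{\preccurlyeq}
\DeclareMathOperator{\Cu}{Cu}

\begin{document}
\title[Comparison in $C^*$-algebras of $C^*$-correspondences]
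{Cuntz comparison and the ordered \boldmath{$K_0$}-groups
of \boldmath{$C^*$}-algebras of \boldmath{$C^*$}-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a variational formula for Cuntz comparison, up to adding copies
of the unit, in the $C^*$-algebra $\cO_X$ of an arbitrary
$C^*$-correspondence $X$. It determines the positive cone of
$K_0(\cO_X)$, gives an ordered form of Pimsner's exact sequence, and
characterizes stable finiteness of $\cO_X$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this article is to determine how positive elements
compare in the $C^*$-algebra $\cO_X$ which Katsura attached in \cite{K1}
to an arbitrary $C^*$-correspondence $X$ over a $C^*$-algebra $A$.
By comparison we mean Cuntz comparison after adding copies of the unit
to both sides. We call this the stable order and denote it by $\sle$
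(Definition \ref{DefStable}). It is the order of the augmented Cuntz
semigroup of \cite{RS}. For projections it is the order of $K_0$, and
for $C^*$-algebras of stable rank one it is the usual order of the Cuntz
semigroup.

The $K$-groups of $\cO_X$ fit into a six-term exact sequence
\cite{PV,Pi2,K2}, but this sequence does not say which elements of
$K_0(\cO_X)$ are positive. The positive cone was found by Boyle and
Handelman for zero-dimensional dynamical systems \cite{BH} and by
Tomforde for graph algebras \cite{T}. For finite graphs, Chan has
computed the Cuntz semigroup \cite{C}. The related question of stable
finiteness was answered for homeomorphisms in \cite{Pi1}, for
automorphisms of AF algebras in \cite{Br}, and for correspondences over
AF algebras in \cite{S}; see also \cite{Ra,ACHMT}. Bosa, Perera, Wu and
Zacharias asked how the Cuntz semigroup of a crossed product is related
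to the dynamics on the Cuntz semigroup of $A$. They obtained an order
embedding on soft elements for minimal actions with dynamical strict
comparison \cite{BPWZ}.

Our main theorem needs no hypothesis on $A$ or $X$. From $X$ and
Katsura's ideal $J_X$ we form a linking algebra $L$ with two embeddings
$\theta_0,\theta_1$ of the unitization of $A$. A self-adjoint matrix $h$
over $L$ gives a self-adjoint matrix $\sigma(h)$ of degree at most one in
the generators of $\cO_X$. Up to copies of the unit, the positive parts
of these matrices approximate every Cuntz class. The matrix $\sigma(h)$
does not change when we add a coboundary
$\theta_1(\Lambda)-\theta_0(\Lambda)$ to $h$, so each $\Lambda$ gives a
lower bound for the positive part of $\sigma(h)$. We prove that these
bounds are sharp (Theorem \ref{Main}) and that they determine the stable
order completely (Theorem \ref{Full}). For example, let $\alpha$ be an
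automorphism of a unital $C^*$-algebra $A$, implemented by the unitary
$u$, and let $a=a^*$ and $b$ be square matrices over $A$. Then
$m[1]\sle[(a+bu+u^*b^*)_+]$ in $A\rtimes_\alpha\Z$ if and only if, after
padding $a$ and $b$ with zeros, there is a self-adjoint
$\Lambda\in M_N(A)$ with
\begin{equation}\label{KYP}
(m+N)[1]\leq
\left[\begin{pmatrix}a-\Lambda&b\\ b^*&\alpha(\Lambda)\end{pmatrix}_{\!+}\right]
\quad\mbox{in }\Cu(A).
\end{equation}

For classes coming from $A$ the matrices can be eliminated, leaving an
inequality between Cuntz classes (Theorem \ref{Coeff}). It is simplest
when $X$ is countably generated and $J_X$ has an approximate unit of
projections. Then $[q]-[p]\in K_0(A)$ becomes positive in $K_0(\cO_X)$ if
and only if
$$[p]+r+X(s)+n[1]\ll [q]+X(r)+s+n[1]$$
for some $n\in\N$, some class $r$ of a positive matrix over the
unitization of $A$, and some class $s$ of a projection over $J_X$
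(Theorem \ref{Descent}). Here $X(r)$ is the class of $r\otimes_AX$. This
is an ordered form of the exactness of
$K_0(J_X)\to K_0(A)\to K_0(\cO_X)$. We also obtain a necessary and
sufficient condition for stable finiteness of every $\cO_X$
(Theorem \ref{Finite}).

We do not determine the unstabilized order in general, and the stable
order is trivial for a unital properly infinite algebra. The whole Cuntz
semigroup is obtained when the stable rank is one. This covers all
minimal homeomorphisms of infinite compact metric spaces, whatever their
mean dimension.

The proof combines ideas from several places. The matrix in (\ref{KYP})
is the one in the Kalman--Yakubovich--Popov lemma of control theory, and
we find $\Lambda$ by the separation argument known from that subject
\cite{Rn}. Counting inertia in such inequalities is also classical; see
\cite{BG}. Our linking algebra exhibits the $2\times2$ matrices over the
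unitization of $\cO_X$ as an HNN extension in the sense of \cite{U}. We
construct its representations by the argument used in \cite{Bl} for
amalgamated free products. The reduction to degree one is the
self-adjoint form of Higman's trick \cite{H}.

Section \ref{SecLink} contains the preliminaries and the linking algebra.
The main theorem is proved in Section \ref{SecMain} and is applied to
classes from $A$ in Section \ref{SecCoeff}. Section \ref{SecEx} treats
examples.

\section{Cuntz semigroups and linking algebras}\label{SecLink}

For a $C^*$-algebra $B$, we denote by $\Cu(B)$ its Cuntz semigroup.
Its elements are classes of positive elements of the stabilization of
$B$, or equivalently of countably generated Hilbert $B$-modules
\cite{CEI}. The classes of positive matrices over $B$ form the
subsemigroup $W(B)$. If $B$ is unital, we write $n$ for $n[1]$, where
$n\in\N=\{0,1,2,\ldots\}$.

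Recall that $x\ll[b]$ means that $x\leq[(b-\e)_+]$ for some $\e>0$. The
relation $\ll$ is additive, and $[p]\ll[p]$ for a projection $p$. If
$x'\ll x$, there are a positive matrix $a$ and $\e>0$ with
$x'\ll[(a-\e)_+]$ and $[a]\ll x$. The map induced by a $*$-homomorphism
is denoted by the same letter. It preserves $\ll$ and suprema of
increasing sequences. We use the following facts on matrices over $B$.
\begin{enumerate}
\item[(C1)] If $[a]\leq[b]$ and $\e>0$, then $(a-\e)_+=T^*T$ for a matrix
$T$ which is a limit of matrices of the form $bT'$
\cite[Proposition 2.4]{Ro}.
\item[(C2)] If $g=g^*$, $b\geq0$ and $g\leq T^*bT$, then $[g_+]\leq[b]$.
Indeed, $g_+^3=g_+gg_+\leq g_+T^*bTg_+$. In particular,
$[(g+h)_+]\leq[g_+]+[h_+]$ for self-adjoint $g,h$, and
$[(T^*gT)_+]=[g_+]$ for invertible $T$.
\item[(C3)] If $B$ is unital, $g\in M_n(B)$ is self-adjoint and $\e>0$,
then
$$[g_+]+[g_-]\leq n\leq[g_+]+[(\e-g)_+].$$
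\end{enumerate}

\begin{definition}\label{DefStable}
Let $B$ be unital and $x,y\in\Cu(B)$. We write $x\sle y$ if for every
$x'\ll x$ there is $n\in\N$ with $x'+n\leq y+n$. We call $\sle$ the
{\em stable order}.
\end{definition}

For projections $p,q$, we have $[p]\sle[q]$ if and only if
$[q]-[p]\in K_0(B)_+$. For an arbitrary $B$, let $\widetilde B$ be
obtained by adjoining a new unit. Then
$K_0(B)_+=K_0(B)\cap K_0(\widetilde B)_+$, because a projection whose
scalar part has rank zero is a matrix over $B$.

\begin{lemma}\label{Cancel}
Let $B$ be unital, $x,y\in\Cu(B)$ and $z\in W(B)$. If $x+z\ll y+z$, then
$x+n\leq y+n$ for some $n\in\N$.
\end{lemma}

\begin{proof}
Write $z=[a]$ with $a\in M_n(B)$, and choose $\e>0$ with
$x+z\leq y+[(a-\e)_+]$. Add $[(\e-a)_+]$ to both sides and use (C3) on
each side.
\end{proof}

We follow \cite{K1} for $C^*$-correspondences, their representations
$(\pi,t)$, and the associated $*$-homomorphisms $\psi_t$ on $\cK(X)$. The
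left action is denoted by $\varphi$.

\begin{definition}
A {\em unital triple} $(A,X,J)$ consists of a unital $C^*$-algebra $A$, a
$C^*$-correspondence $X$ over $A$ with $\varphi(1)=1$, and an ideal $J$
of $A$ such that $\varphi(J)\subset\cK(X)$ and $J\cap\ker\varphi=0$. We
denote by $\cO$ the $C^*$-algebra generated by the universal
representation $(\pi,t)$ satisfying $\pi(a)=\psi_t(\varphi(a))$ for
$a\in J$.
\end{definition}

Thus $\cO$ is the relative Cuntz--Pimsner algebra of \cite{MS}, and
$\pi(1)$ is its unit. Let $X$ be any $C^*$-correspondence over any
$C^*$-algebra $A$. Katsura's ideal
$J_X=\varphi^{-1}(\cK(X))\cap(\ker\varphi)^\perp$ is the largest ideal of
$A$ satisfying the two conditions on $J$. Putting $\varphi(1)=1$, we get
a unital triple $(\widetilde A,X,J_X)$, and its algebra $\cO$ is
$\widetilde{\cO}_X$ by the universal property. If $A$ and $\varphi$ are
already unital, we may also use $(A,X,J_X)$, for which $\cO=\cO_X$. So
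results on unital triples apply to every $\cO_X$.

From now on we fix a unital triple $(A,X,J)$.

\begin{definition}
The {\em linking algebra} of $(A,X,J)$ is
$$L=\big\{(T,a+J)\in\cL(A\oplus X)\oplus A/J\ \big|\
T-(0\oplus\varphi(a))\in\cK(A\oplus X)\big\}.$$
We define $*$-homomorphisms $\theta_0,\theta_1:A\to L$ by
$$\theta_0(a)=(a\oplus0,\ 0),\qquad\theta_1(a)=(0\oplus\varphi(a),\ a+J),$$
and put $e_i=\theta_i(1)$.
\end{definition}

The first condition on $J$ makes $L$ well defined, and the second says
exactly that $\theta_1$ is injective. Clearly $\theta_0$ is injective and
$e_0+e_1=1$. We regard $K=\cK(A\oplus X)$ as an ideal of $L$. Then
$L=K+\theta_1(A)$, $K\cap\theta_1(A)=\theta_1(J)$ and $L/K=A/J$. For
$\xi\in X$, let $\hat\xi\in e_1Ke_0$ be the operator
$(a,\eta)\mapsto(0,\xi a)$. These elements, together with $\theta_0(A)$
and $\theta_1(A)$, generate $L$.

We define a unital $*$-homomorphism $\Phi:L\to M_2(\cO)$ on $K$ and on
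$\theta_1(A)$ by
$$\Phi\begin{pmatrix}a&\hat\eta^*\\ \hat\xi&k\end{pmatrix}
=\begin{pmatrix}\pi(a)&t(\eta)^*\\ t(\xi)&\psi_t(k)\end{pmatrix},
\qquad
\Phi(\theta_1(a))=\begin{pmatrix}0&0\\0&\pi(a)\end{pmatrix}.$$
The two formulas agree on $\theta_1(J)$ by the definition of $\cO$, and
the resulting map is multiplicative because
$\pi(a)t(\xi)=t(\varphi(a)\xi)$. Under the identification
$\Cu(M_2(\cO))=\Cu(\cO)$, both $\Phi\theta_0$ and $\Phi\theta_1$ induce
the map $\pi$.

\begin{definition}
For $h\in L$, let $\sigma(h)\in\cO$ be the sum of the four entries of
$\Phi(h)$. We apply $\sigma$ to matrices entrywise.
\end{definition}

We have $\sigma\theta_0=\sigma\theta_1=\pi$ and
$\sigma(L)=\pi(A)+\psi_t(\cK(X))+t(X)+t(X)^*$. If $\cO$ acts on a Hilbert
space $H_0$, then $L$ acts on $H_0\oplus H_0$ through $\Phi$. We call the
vectors $(w,w)$ {\em diagonal}. They satisfy
\begin{equation}\label{Diag}
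\ip{(w',w')}{h(w,w)}=\ip{w'}{\sigma(h)w}\qquad\mbox{for }h\in L.
\end{equation}
All actions on Hilbert spaces below are unital.

\begin{lemma}\label{Extend}
Suppose that $L$ acts on a Hilbert space $H$, and that
$\eta_1,\ldots,\eta_N\in H$ satisfy
$\ip{\eta_i}{\theta_0(a)\eta_j}=\ip{\eta_i}{\theta_1(a)\eta_j}$ for all
$a\in A$ and all $i,j$. Then there are an action of $\cO$ on a Hilbert
space $H_0$ and an $L$-linear isometry $H\to H_0\oplus H_0$ which sends
each $\eta_j$ to a diagonal vector.
\end{lemma}

\begin{proof}
By a partial intertwiner on $H$ we mean a unitary $U:K_0\to K_1$, where
$K_i\subset e_iH$ is a closed $\theta_i(A)$-invariant subspace, such that
$U\theta_0(a)=\theta_1(a)U$. By the hypothesis,
$\sum_j\theta_0(a_j)\eta_j\mapsto\sum_j\theta_1(a_j)\eta_j$ defines a
partial intertwiner $U$ with $Ue_0\eta_j=e_1\eta_j$.

Every representation of a $C^*$-subalgebra of $L$ is contained in the
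restriction of a representation of $L$. Since $\theta_1$ is injective,
there is an action of $L$ on a space $H'$ such that $(\theta_1,e_1H')$
contains a copy of the representation $(\theta_0,e_0H\ominus K_0)$ of
$A$. Similarly, there is $H''$ such that $(\theta_0,e_0H'')$ contains a
copy of $(\theta_1,e_1H\ominus K_1)$. Using these copies, we extend $U$
to a partial intertwiner on $H\oplus H'\oplus H''$ whose domain contains
$e_0H$ and whose range contains $e_1H$. We repeat this countably many
times and complete the union. We get an action of $L$ on
$H_\infty\supset H$ and an extension of $U$ to an intertwining unitary
$e_0H_\infty\to e_1H_\infty$.

On $H_0=e_0H_\infty$, put $\pi'(a)=\theta_0(a)$ and $t'(\xi)=U^*\hat\xi$.
Then
$$t'(\xi)^*t'(\eta)=\pi'(\ip{\xi}{\eta}),\qquad
\pi'(a)t'(\xi)=U^*\theta_1(a)\hat\xi=t'(\varphi(a)\xi).$$
For $a\in J$ we have $\psi_{t'}(\varphi(a))=U^*\theta_1(a)U=\pi'(a)$.
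Hence $\cO$ acts on $H_0$. The unitary $H_0\oplus H_0\to H_\infty$ given
by $(w,w')\mapsto w+Uw'$ is $L$-linear, as one checks on $\theta_0(a)$,
$\theta_1(a)$ and $\hat\xi$. It sends $(e_0\eta_j,e_0\eta_j)$ to
$\eta_j$. Its inverse, restricted to $H$, is the required isometry.
\end{proof}

\section{The stable order on \boldmath{$\Cu(\cO)$}}\label{SecMain}

Let $\cP$ be the dense $*$-subalgebra of $\cO$ generated by $\pi(A)$ and
$t(X)$. We first see that it suffices to compare classes of the form
$[\sigma(h)_+]$.

\begin{lemma}\label{Linear}
If $y'\ll y$ in $\Cu(\cO)$, then there are $m\in\N$ and a self-adjoint
matrix $h$ over $L$ with $y'+m\leq[\sigma(h)_+]\leq y+m$.
\end{lemma}

\begin{proof}
Take a positive matrix $b$ and $\e>0$ with $y'\leq[(b-2\e)_+]$ and
$[b]\leq y$. Let $g$ be a self-adjoint matrix over $\cP$ within $\e$ of
$b-\e$. Then $b-2\e\leq g\leq b$, and so $y'\leq[g_+]\leq y$ by (C2).

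Suppose that the entries of $g$ are sums of products of at most $d$
elements of $\sigma(L)$, where $d\geq2$. We can write
$g=g_0+\beta\gamma+\gamma^*\beta^*$, where $g_0=g_0^*$ and $\beta$ are
matrices over $\sigma(L)$, and the entries of $\gamma$ are sums of
products of at most $d-1$ elements. If $\beta$ has $j$ columns, then
Gaussian elimination shows that
$$g'=\begin{pmatrix}g_0&\beta&\gamma^*\\ \beta^*&0&-1_j\\
\gamma&-1_j&0\end{pmatrix}
\quad\mbox{is congruent to}\quad
g\oplus\begin{pmatrix}0&-1_j\\-1_j&0\end{pmatrix}.$$
Hence $[g'_+]=[g_+]+j$, and $d$ has decreased by one. By induction we
reach a self-adjoint matrix over $\sigma(L)$, and this is $\sigma(h)$ for
a self-adjoint $h$.
\end{proof}

\begin{definition}
Let $h\in M_n(L)$ and $\Lambda\in M_N(A)$ be self-adjoint, with
$N\geq n$. We put
$$h^\Lambda=(h\oplus0_{N-n})+\theta_1(\Lambda)-\theta_0(\Lambda)\in M_N(L).$$
\end{definition}

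Whenever we write $h^\Lambda$, it is understood that $N\geq n$. Note that
$\sigma(h^\Lambda)=\sigma(h)\oplus0$. The following is our main theorem.
Its second condition does not involve $\cO$.

\begin{theorem}\label{Main}
Let $x\in\Cu(A)$, and let $h$ be a self-adjoint matrix over $L$. The
following are equivalent.
\benu
\item $\pi(x)\sle[\sigma(h)_+]$ in $\Cu(\cO)$.
\item For every $x'\ll x$, there are $k,l\in\N$ and a self-adjoint
$\Lambda\in M_{k+l}(A)$ such that
$$\theta_0(x')+k[e_0]+l[e_1]\leq[(h^\Lambda)_+]\quad\mbox{in }\Cu(L).$$
\eenu
\end{theorem}

For the proof we replace a matrix over $\cP$ by a system of linear
equations over $L$.

\begin{lemma}\label{System}
Let $v\in M_{n,m}(\cP)$. There are $N\geq n$, projections
$f_1,\ldots,f_N\in\{e_0,e_1\}$ and $S\in M_{N,m+N}(L)$ with the following
properties, where $f=\theta_0(1_m)\oplus f_1\oplus\cdots\oplus f_N$.
We have $S=Sf$. Moreover, let $\cO$ act on $H_0$, put $H=H_0\oplus H_0$,
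and identify $H_0$ with $e_0H$. Let $\zeta=(\xi,z)\in fH^{m+N}$, with
$\xi\in H_0^m$, be such that all entries of $S\zeta$ are diagonal. Then
\benu
\item $\xi=0$ implies $z=0$,
\item the $i$-th entry of $S\zeta$ is $((v\xi)_i,(v\xi)_i)$ for
$1\leq i\leq n$.
\eenu
\end{lemma}

\begin{proof}
Let $\tau$ be the flip of $H_0\oplus H_0$. For $w\in e_0H$, $a\in A$ and
$\eta\in X$, we have
$$\pi(a)w=\theta_0(a)w,\qquad t(\eta)w=\tau(\hat\eta w),\qquad
t(\eta)^*w=\hat\eta^*(\tau w).$$
So $v\xi$ can be computed from $\xi$ by a finite procedure, independent
of $H_0$, of the following kind. At step $j$ we form a fixed $L$-linear
combination $w_j$ of the entries of $\xi$ and of $z_1,\ldots,z_{j-1}$,
and put $z_j=\tau w_j$. The coefficients of $w_j$ lie in $(1-f_j)L$ for
some $f_j\in\{e_0,e_1\}$. At the end, each $(v\xi)_i$ is a fixed linear
combination of the entries of $\xi$ and the $z_j$, with coefficients in
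$e_0L$. We append $n$ more steps whose inputs $w_j$ are these
combinations. Let $N$ be the total number of steps.

Now regard $z_j\in f_jH$ as independent variables, and let the $j$-th row
of $S$ be $(\xi,z)\mapsto w_j+z_j$. Since $w_j\in(1-f_j)H$, the vector
$w_j+z_j$ is diagonal if and only if $z_j=\tau w_j$. If this holds for
all $j$, then by induction the $z_j$ are the vectors produced by the
procedure. This gives (i). Moving the last $n$ rows of $S$ to the top
gives (ii).
\end{proof}

\begin{proposition}\label{Separate}
Let $a\in M_m(A)$ be positive and $h\in M_n(L)$ be self-adjoint, with
$[\pi(a)]\leq[\sigma(h)_+]$. For every $\e>0$ there are $k,l\in\N$ and a
self-adjoint $\Lambda\in M_{k+l}(A)$ such that
$$\theta_0[(a-\e)_+]+k[e_0]+l[e_1]\leq[(h^\Lambda)_+].$$
\end{proposition}

\begin{proof}
Put $c=\sigma(h)$. Since $c_+cc_+=c_+^3$ is Cuntz equivalent to $c_+$,
there is $v\in M_{n,m}(\cP)$ with $\|v^*cv-\pi(a)\|<\e/2$. Take $N$, $f$
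and $S$ from Lemma \ref{System}. In the unital $C^*$-algebra
$D=fM_{m+N}(L)f$, consider the self-adjoint elements
$$F_\Lambda=S^*h^\Lambda S-\big(\theta_0(a-\e)\oplus0_N\big),
\qquad\Lambda=\Lambda^*\in M_N(A).$$
They form a real affine subspace. We claim that one of them is positive
and invertible in $D$.

Suppose not. The positive invertible elements form an open convex cone in
the self-adjoint part of $D$. By the Hahn--Banach theorem, there is a
state $\omega$ of $D$ with $\omega(F_\Lambda)\leq0$ for all $\Lambda$. An
affine function which is bounded above is constant. Hence
$\omega(F_0)\leq0$ and
\begin{equation}\label{Gram}
\omega\big(S^*\theta_0(\Lambda)S\big)=\omega\big(S^*\theta_1(\Lambda)S\big)
\end{equation}
for all self-adjoint $\Lambda$, and so for all $\Lambda\in M_N(A)$.

Apply the GNS construction to the state $\omega(f\,\cdot\,f)$ of
$M_{m+N}(L)$. We obtain an action of $L$ on a Hilbert space $H$ and a
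unit vector $\zeta=(\xi,z)\in fH^{m+N}$ which implements $\omega$. By
(\ref{Gram}), the entries of $S\zeta$ satisfy the hypothesis of
Lemma \ref{Extend}. So we may assume that $H=H_0\oplus H_0$ for an action
of $\cO$ on $H_0$, and that the entries of $S\zeta$ are diagonal. By
Lemma \ref{System} and (\ref{Diag}), we have $\xi\neq0$ and
$$\omega(F_0)=\ip{\xi}{(v^*cv-\pi(a)+\e)\xi}\geq\frac\e2\|\xi\|^2>0.$$
This contradiction proves the claim.

Thus $F_\Lambda\geq\delta f$ for some $\Lambda$ and some $\delta>0$. It
follows that
$$\theta_0(a-\e)\oplus\delta f_1\oplus\cdots\oplus\delta f_N
\leq S^*h^\Lambda S\leq S^*(h^\Lambda)_+S.$$
Let $k$ and $l$ be the numbers of $j$ with $f_j=e_0$ and with $f_j=e_1$,
respectively. Then (C2) gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(i) $\Rightarrow$ (ii).
Given $x'\ll x$, choose a positive matrix $a$ over $A$ and $0<\e<1$ with
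$x'\leq[(a-\e)_+]$ and $[a]\ll x$. By (i), we have
$[\pi(a)]+j\leq[\sigma(h)_+]+j$ for some $j$. Apply
Proposition \ref{Separate} to $a\oplus1_j$ and $g=h\oplus\theta_0(1_j)$.
We get $k,l$ and $\Lambda\in M_{k+l}(A)$ with
$$\theta_0(x')+(j+k)[e_0]+l[e_1]\leq[(g^\Lambda)_+].$$
Since $g^\Lambda=h^\Lambda+(0\oplus\theta_0(1_j)\oplus0)$, the right side
is at most $[(h^\Lambda)_+]+j[e_0]$. This equals $[(h^{\Lambda'})_+]$ for
$\Lambda'=\Lambda\oplus(-1_j)\in M_{j+k+l}(A)$. So (ii) holds.

(ii) $\Rightarrow$ (i).
Let $x'$, $k$, $l$ and $\Lambda$ be as in (ii), and put $N=k+l$. Regard
$\Phi(h^\Lambda)$ as a $2\times2$ matrix over $M_N(\cO)$, and conjugate
it by
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
The result $g$ has upper left entry $c=\frac12(\sigma(h)\oplus0)$. For
each $\e>0$ there is a constant $M>0$ with $g-\e\leq c_+\oplus M1_N$.
Hence $[\Phi(h^\Lambda)_+]\leq[\sigma(h)_+]+N$ by (C2). Applying $\Phi$
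to the inequality in (ii), we get $\pi(x')+N\leq[\sigma(h)_+]+N$. Every
$z\ll\pi(x)$ lies below $\pi(x')$ for some $x'\ll x$, so (i) holds.
\end{proof}

By passing to complements, we can compare two arbitrary classes.

\begin{theorem}\label{Full}
Let $g\in M_m(L)$ and $h\in M_n(L)$ be self-adjoint. Then
$[\sigma(g)_+]\sle[\sigma(h)_+]$ in $\Cu(\cO)$ if and only if for every
$\e>0$ there are $k,l\in\N$ and a self-adjoint $\Lambda\in M_{k+l}(A)$
such that
$$(m+k)[e_0]+l[e_1]\leq\big[\big(((\e-g)\oplus h)^\Lambda\big)_+\big]
\quad\mbox{in }\Cu(L).$$
\end{theorem}

\begin{proof}
Put $c=\sigma(g)$ and $y=[\sigma(h)_+]$. Since $\sigma(\e-g)=2\e-c$,
Theorem \ref{Main} shows that the stated condition is equivalent to
\begin{equation}\label{Compl}
m\sle[(\e-c)_+]+y\quad\mbox{for all }\e>0.
\end{equation}
If $[c_+]\sle y$, then $[(c-\e/2)_+]+j\leq y+j$ for some $j$. By (C3) we
have $m\leq[(c-\e/2)_+]+[(\e-c)_+]$, and (\ref{Compl}) follows.
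Conversely, suppose that $m+j\leq[(\e-c)_+]+y+j$. Adding $[(c-\e)_+]$ and
using (C3), we get $[(c-\e)_+]+m+j\leq y+m+j$. So (\ref{Compl}) implies
$[c_+]\sle y$.
\end{proof}

Lemma \ref{Linear} and Theorem \ref{Full} determine the stable order on
all of $\Cu(\cO)$. For projections we get the following.

\begin{corollary}\label{Cone}
Every element of $K_0(\cO)$ has the form $[p]-m[1]$, where $p$ is a
projection Cuntz equivalent to $\sigma(h)_+$ for a self-adjoint matrix
$h$ over $L$. This element is positive if and only if
$$(m+k)[e_0]+l[e_1]\leq[(h^\Lambda)_+]$$
for some $k,l\in\N$ and some self-adjoint $\Lambda\in M_{k+l}(A)$.
\end{corollary}

\begin{proof}
Every element is the difference of the class of a projection $q$ and a
multiple of $[1]$. Lemma \ref{Linear} with $y'=y=[q]$ gives the first
assertion. The second is Theorem \ref{Main} with $x=m$.
\end{proof}

\section{Classes from the coefficient algebra}\label{SecCoeff}

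When both classes come from $A$, only the Cuntz classes of the positive
and negative parts of $\Lambda$ matter.

\begin{lemma}\label{Basic}
Let $x,y\in\Cu(A)$ satisfy $\pi(x)\sle\pi(y)$, and let $x'\ll x$. Then
there are $k,l\in\N$, a self-adjoint $\Lambda\in M_{k+l}(A)$, a number
$\eta>0$ and a positive matrix $b$ over $A$ with $[b]\ll y$ such that
\begin{equation}\label{BasicIneq}
\theta_0(x'+k)+l[e_1]\leq\theta_0\big([b]+[\Lambda_-]\big)
+\theta_1[(\Lambda-\eta)_+].
\end{equation}
\end{lemma}

\begin{proof}
Choose $x'\ll x_1\ll x_2\ll x_3\ll x$. For some $j$ we have
$\pi(x_2)+j\ll\pi(x_3)+j\leq\pi(y)+j$. Hence
$\pi(x_2)+j\leq[\pi(b)]+j$ for some positive matrix $b$ with $[b]\ll y$.
Apply Theorem \ref{Main} to $x_2$ and $h=\theta_0(b)$. Since $\theta_0$
and $\theta_1$ have orthogonal ranges, we get
\begin{align*}
\theta_0(x_1+k)+l[e_1]
&\leq\theta_0[((b\oplus0)-\Lambda)_+]+\theta_1[\Lambda_+]\\
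&\leq\theta_0\big([b]+[\Lambda_-]\big)+\theta_1[\Lambda_+].
\end{align*}
As $x'\ll x_1$, this gives (\ref{BasicIneq}) for small $\eta$.
\end{proof}

\begin{theorem}\label{Coeff}
For $x,y\in\Cu(A)$, we have $\pi(x)\sle\pi(y)$ in $\Cu(\cO)$ if and only
if for every $x'\ll x$ there are $r,s\in W(A)$ such that
$$\theta_0(x')+\theta_0(r)+\theta_1(s)\ll
\theta_0(y)+\theta_1(r)+\theta_0(s)\quad\mbox{in }\Cu(L).$$
\end{theorem}

\begin{proof}
If the inequality holds, apply $\Phi$ and use Lemma \ref{Cancel} with
$z=\pi(r+s)$. This proves sufficiency. For necessity, take the data from
Lemma \ref{Basic}, and put $r=[\Lambda_+]+k$ and $s=k+l$. Add
$\theta_0[\Lambda_+]+k[e_1]$ to both sides of (\ref{BasicIneq}). Since
$[\Lambda_+]+[\Lambda_-]\leq s$, we get
$$\theta_0(x')+\theta_0(r)+\theta_1(s)\leq
\theta_0[b]+\theta_1\big([(\Lambda-\eta)_+]+k\big)+\theta_0(s).$$
Now use $[b]\ll y$, $[(\Lambda-\eta)_+]+k\ll r$ and $s\ll s$.
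\end{proof}

Suppose that $X$ is countably generated. For a positive $a\in M_n(A)$,
let $X[a]\in\Cu(A)$ be the class of the Hilbert module
$\overline{\varphi(a)X^n}\cong\overline{aA^n}\otimes_AX$. We have
$X[a]=\sup_{\e>0}X[(a-\e)_+]$. Together with (C1), this shows that
$r\mapsto X(r)$ is a well-defined additive and order preserving map from
$W(A)$ to $\Cu(A)$. The map $\xi\otimes c\mapsto t(\xi)c$ embeds
$\overline{\varphi(a)X^n}\otimes_A\cO$ in $\overline{\pi(a)\cO^n}$. It is
onto if $a\in M_n(J)$, because then $\pi(a)=\psi_t(\varphi(a))$. Hence
\begin{equation}\label{Subinv}
\pi(X(r))\leq\pi(r)\quad\mbox{for }r\in W(A),\qquad
\pi(X(s))=\pi(s)\quad\mbox{for }s\in W(J).
\end{equation}
The next theorem says that these two relations account for all stable
comparisons between classes from $A$.

\begin{theorem}\label{Descent}
Suppose that $X$ is countably generated and that $J$ has an approximate
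unit of projections. For $x,y\in\Cu(A)$, we have $\pi(x)\sle\pi(y)$ in
$\Cu(\cO)$ if and only if for every $x'\ll x$ there are $r\in W(A)$, the
class $s$ of a projection in a matrix algebra over $J$, and $n\in\N$ such
that
\begin{equation}\label{DescentIneq}
x'+r+X(s)+n\ll y+X(r)+s+n\quad\mbox{in }\Cu(A).
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency follows from (\ref{Subinv}) and Lemma \ref{Cancel}. For
necessity we have to cancel the term $l[e_1]$ in (\ref{BasicIneq}). It
corresponds to the module $X^l$, which need not be finitely generated.

Choose a positive matrix $a$ over $A$ and $0<\e<1$ with
$x'\ll[(a-\e)_+]$ and $[a]\ll x$. Apply Lemma \ref{Basic} with $[a]$ in
place of $x'$. Put $N=k+l$ and
$$c=(a-\e)_+\oplus1_k\in M_i(A),\quad d=b\oplus\Lambda_-\in M_j(A),\quad
\lambda=(\Lambda-\eta)_+\in M_N(A).$$
By (\ref{BasicIneq}) and (C1), after rescaling some columns, there is a
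matrix $T$ in the closure of
$(\theta_0(d)\oplus\theta_1(\lambda))M_{j+N,i+l}(L)$ with
$T^*T=\theta_0(c)\oplus\theta_1(1_l)$. Through the action of $L$ on
$A\oplus X$, it defines an operator
$$T:A^i\oplus X^l\to\overline{dA^j}\oplus\overline{\varphi(\lambda)X^N}.$$
In $L/K=A/J$ only the lower right block of $T$ survives, and there it is
an isometry. Lift it to a matrix $G$ in the closure of
$\lambda M_{N,l}(A)$. Then $G^*G-1\in M_l(J)$, and the block $X^l\to X^N$
of $T$ differs from $\varphi(G)$ by a compact operator.

Choose a projection $q\in M_l(J)$ with $\|(1-q)(G^*G-1)(1-q)\|<1$. Then
$G(1-q)$ has a polar decomposition. Its range projection $P$ is
equivalent to $1_l-q$ and lies in the hereditary subalgebra generated by
$\lambda$. With $\lambda'=(1-P)\lambda(1-P)$ we have
$\overline{\lambda A^N}=\overline{\lambda'A^N}\oplus PA^N$. Accordingly,
we write $T=(T_{\mu\nu}):E_1\oplus E_2\to F_1\oplus F_2$, where
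\begin{align*}
E_1&=A^i\oplus\varphi(q)X^l,&E_2&=\varphi(1-q)X^l,\\
F_1&=\overline{dA^j}\oplus\overline{\varphi(\lambda')X^N},&
F_2&=\varphi(P)X^N.
\end{align*}
The module $E_1$ is finitely generated and projective, because
$\varphi(q)$ is compact. The block $T_{22}$ is a compact perturbation of
the invertible operator $\varphi(G(1-q)):E_2\to F_2$. Approximating the
perturbation by an operator of finite rank, we can write
$T_{22}=R-\gamma\beta$ with $R$ invertible and with adjointable operators
$\beta:E_2\to A^m$ and $\gamma:A^m\to F_2$.

For $(\xi,z)\in E_1\oplus A^m$, put $w=R^{-1}(\gamma z-T_{21}\xi)\in E_2$
and
$$T'(\xi,z)=(T_{11}\xi+T_{12}w,\ z-\beta w)\in F_1\oplus A^m.$$
Then $T(\xi,w)=(1\oplus\gamma)T'(\xi,z)$. Hence
$\ip{\xi}{(c\oplus1)\xi}+\ip{w}{w}$ is at most a constant times
$\ip{T'(\xi,z)}{T'(\xi,z)}$. The same is true of $\ip{z}{z}$, since
$z=(z-\beta w)+\beta w$. The operator $T'$ is compact, as its domain is
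finitely generated and projective. We have shown that
$c\oplus\varphi(q)\oplus1_m$ is at most a constant times $T'^*T'$.
Therefore, with $r=[\lambda']$ and $s=[q]$,
\begin{equation}\label{Step1}
[c]+X(s)+m\leq[F_1]+m=[b]+[\Lambda_-]+X(r)+m.
\end{equation}

Take a positive contraction $g\in C^*(\Lambda_+)$ with
$g\lambda=\lambda$. Then $gP=P$, and $g-P$ is a positive element which
acts as a unit on $\lambda'$. So $r_1=[g-P]$ satisfies $r\ll r_1$ and
$r_1+[P]\leq[\Lambda_+]$. Since $l=[P]+s$, we get
\begin{equation}\label{Step2}
r_1+l+[\Lambda_-]\leq N+s.
\end{equation}
Finally $x'+k\ll[c]$ and $X(s)\ll X(s)$. By (\ref{Step1}) and
(\ref{Step2}),
\begin{align*}
x'+r+X(s)+m+N&\ll[c]+X(s)+m+r_1+l\\
&\leq y+X(r)+s+m+N.
\end{align*}
This is (\ref{DescentIneq}) with $n=m+N$.
\end{proof}

We now return to $\cO_X$. As usual, a $C^*$-algebra is called stably
finite if every isometry in a matrix algebra over its unitization is a
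unitary.

\begin{theorem}\label{Finite}
Let $X$ be an arbitrary $C^*$-correspondence over a $C^*$-algebra $A$,
and let $L$ be the linking algebra of $(\widetilde A,X,J_X)$. The
following are equivalent.
\benu
\item $\cO_X$ is stably finite.
\item If $x\in\Cu(A)$ and $r,s\in W(\widetilde A)$ satisfy
$$\theta_0(x)+\theta_0(r)+\theta_1(s)\ll\theta_1(r)+\theta_0(s)$$
in $\Cu(L)$, then $x=0$.
\eenu
If $X$ is countably generated and $J_X$ has an approximate unit of
projections, they are also equivalent to the following.
\benu
\setcounter{enumi}{2}
\item If $x+r+X(s)+n\ll X(r)+s+n$ in $\Cu(\widetilde A)$, where
$x\in\Cu(A)$, $r\in W(\widetilde A)$, $n\in\N$ and $s$ is the class of a
projection over $J_X$, then $x=0$.
\eenu
\end{theorem}

\begin{proof}
Assume (i), and let $x=[a]$ satisfy one of the two inequalities.
Lemma \ref{Cancel} gives $\pi(x)+m\leq m$ for some $m$. For $0<\e<1$,
(C1) gives a matrix $(T_1\ T_2)$ with $m$ rows such that
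$T_1^*T_1=\pi((a-\e)_+)$, $T_2^*T_2=1_m$ and $T_2^*T_1=0$. Then $T_2$ is
a unitary, so $T_1=0$. Since $\pi$ is injective
\cite[Proposition 2.7]{K1}, we get $x=0$.

Suppose that (i) fails. Let $I$ be the ideal generated by the entries of
the projections $1_m-vv^*$, where $v$ runs through the isometries in the
algebras $M_m(\widetilde{\cO}_X)$. It is a nonzero ideal of $\cO_X$, and
it is invariant under the gauge action. By the gauge-invariant uniqueness
theorem \cite[Theorem 6.4]{K2}, it contains $\pi(a)$ for some nonzero
positive $a\in A$. Each $\pi((a-\e)_+)$ is Cuntz subequivalent to a
finite direct sum of such projections. This sum is again of the form
$p=1_m-vv^*$, and $[p]+m=m$. Hence $[\pi(a)]\sle0$. Apply
Theorems \ref{Coeff} and \ref{Descent} with $y=0$ and
$x'=[(a-\e)_+]\neq0$. They show that (ii) and (iii), respectively, fail.
\end{proof}

\section{Examples}\label{SecEx}

By \cite[Theorem 8.6]{K2}, the cokernel of $\pi_*:K_0(A)\to K_0(\cO_X)$
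embeds in $K_1(J_X)$. When it vanishes, Theorem \ref{Coeff} gives the
whole positive cone of $K_0(\cO_X)$. Otherwise the remaining classes are
covered by Corollary \ref{Cone}. In this section all
$C^*$-correspondences are countably generated.

\subsection{Toeplitz algebras}

The algebra of the triple $(\widetilde A,X,0)$ is the unitization of the
Toeplitz algebra $\cT_X$. The map $K_0(A)\to K_0(\cT_X)$ is an
isomorphism of groups (\cite{Pi2}, \cite[Proposition 8.2]{K2}).
Theorem \ref{Descent} with $J=0$ supplies the order.

\begin{proposition}
Let $p,q$ be projections over $\widetilde A$ with $[q]-[p]\in K_0(A)$.
This class is positive in $K_0(\cT_X)$ if and only if
$[p]+r+n\ll[q]+X(r)+n$ for some $r\in W(\widetilde A)$ and $n\in\N$.
\end{proposition}

\subsection{Real rank zero coefficients and graph algebras}

\begin{proposition}\label{RR0}
Suppose that $A$ has real rank zero. The positive elements of
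$K_0(\cO_X)$ which lie in $\pi_*(K_0(A))$ are exactly the classes
$[\pi(a)]-[\pi(b)]$, where $a,b$ are projections over $A$ with
$[b]\leq X[a]$. If $J_X=A$, they form the set $\pi_*(K_0(A)_+)$.
\end{proposition}

\begin{proof}
These classes are positive by (\ref{Subinv}). Conversely, suppose that
$[q]-[p]\in K_0(A)$ becomes positive. The ideal $J_X$ has an approximate
unit of projections, so (\ref{DescentIneq}) holds in $\Cu(\widetilde A)$
with $x'=[p]$ and $y=[q]$. By real rank zero, each class in
$\Cu(\widetilde A)$ is the supremum of an increasing sequence of classes
of projections. Hence there are projections $a_0,b$ with $[a_0]\leq r$,
$[b]\leq X[a_0]$ and
$$[p]+[a_0]+X(s)+n\leq[q]+[b]+s+n.$$
All terms are classes of projections, so the two sides differ by the
class of a projection $a_1$. With $a=a_0\oplus a_1$ we get
$[b]\leq X[a]$ and
$$[q]-[p]=[a]-[b]+X(s)-s\quad\mbox{in }K_0(\widetilde A).$$
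The inner product of $X$ takes values in $A$, so $b$ and $X(s)$ have
scalar rank zero. Hence so does $a$, and $a,b$ are projections over $A$.
Now apply $\pi_*$ and (\ref{Subinv}). If $J_X=A$, then $X[a]=[b]+[c]$ for
a projection $c$ over $A$, and $[\pi(a)]-[\pi(b)]=[\pi(c)]$.
\end{proof}

In particular, for every automorphism $\alpha$ of a separable AF algebra
$A$, the group $K_0(A\rtimes_\alpha\Z)$ is $K_0(A)/(1-\alpha_*)K_0(A)$
with the quotient order. The commutative case is the theorem of
\cite{BH}.

For a countable graph $E$, take the $C^*$-correspondence over $C_0(E^0)$
of \cite[Section 3.4]{K1}. We have
$X[\delta_v]=\sum_{s(e)=v}[\delta_{r(e)}]$ and $K_1(J_X)=0$. So
$K_0(C^*(E))_+$ is generated by the classes
$[p_v]-\sum_{e\in F}[p_{r(e)}]$ for finite sets $F\subset s^{-1}(v)$.
This is the theorem of \cite{T}.

\subsection{Crossed products by automorphisms}\label{ExCross}

Let $\alpha$ be an automorphism of a unital $C^*$-algebra $A$. Take $X=A$
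with $\varphi=\alpha$, and $J=A$. Then $\cO=A\rtimes_\alpha\Z$, and
$u=t(1)^*$ implements $\alpha$. The linking algebra is $M_2(A)$, with
$\theta_0(a)=a\oplus0$ and $\theta_1(a)=0\oplus\alpha(a)$, and
$$\sigma\begin{pmatrix}a&b\\b^*&0\end{pmatrix}=a+bu+u^*b^*.$$
So Theorem \ref{Main} with $x=m$ is the criterion (\ref{KYP}). For
classes from $A$ we get the following.

\begin{proposition}\label{Auto}
For $x,y\in\Cu(A)$, we have $x\sle y$ in $\Cu(A\rtimes_\alpha\Z)$ if and
only if for every $x'\ll x$ there is $r\in W(A)$ with
$x'+r\ll y+\alpha(r)$.
\end{proposition}

\begin{proof}
Here $X(r)=\alpha(r)$, so the condition is sufficient by
Theorem \ref{Descent}. Conversely, suppose that (\ref{DescentIneq})
holds. Choose the class $s'$ of a projection with $s+s'=m\in\N$, and add
$s'+\alpha(s')$ to both sides. We get $x'+r'\ll y+\alpha(r')$ for
$r'=r+s'+m+n$.
\end{proof}

\subsection{Minimal homeomorphisms}

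Let $\alpha$ be induced by a minimal homeomorphism of an infinite compact
metric space $Y$. The crossed product $C(Y)\rtimes_\alpha\Z$ has stable
rank one \cite{AL}, so copies of the unit can be cancelled in its Cuntz
semigroup \cite[Section 4]{RW}. Thus $\sle$ coincides with $\leq$. Hence
Lemma \ref{Linear} and Theorem \ref{Full} describe the order of
$\Cu(C(Y)\rtimes_\alpha\Z)$ in terms of matrix-valued functions on $Y$,
and Proposition \ref{Auto} becomes the following.

\begin{proposition}\label{Minimal}
For $x,y\in\Cu(C(Y))$, we have $x\leq y$ in $\Cu(C(Y)\rtimes_\alpha\Z)$
if and only if for every $x'\ll x$ there is $r\in W(C(Y))$ with
$x'+r\ll y+\alpha(r)$.
\end{proposition}

The dynamical Cuntz semigroup of \cite{BPWZ} is defined by the smallest
preorder $\leq_\Z$ with the following properties. It contains $\leq$, it
identifies $x$ with $\alpha(x)$, it is compatible with addition, and
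$x\leq_\Z y$ holds whenever $x'\leq_\Z y$ for all $x'\ll x$. The relation
in Proposition \ref{Minimal} can be strictly larger, so the auxiliary
class $r$ is really needed.

To see this, consider the minimal homeomorphism
$(z_1,z_2,z_3)\mapsto(e^{2\pi i\vartheta}z_1,z_1z_2,z_2z_3)$ of $Y=\T^3$,
with $\vartheta$ irrational. Let $c_1,c_2,c_3$ be the standard basis of
$H^1(Y,\Z)$. Let $E$ and $M$ be the line bundles with first Chern classes
$c_1c_2$ and $c_1c_3$. We have $\alpha(c_1c_3)=c_1c_2+c_1c_3$, and vector
bundles over $\T^3$ are determined by their rank and first Chern class.
So $[E]+[M]=1+\alpha[M]$, and $[E]\leq1$ in the crossed product.

On the other hand, let $\mu(x)$ be the integral of the rank function of
$x$ with respect to Haar measure. Write $x\sqsubseteq y$ if
$\mu(x)\leq\mu(y)$ and, in case $x$ is the class of a line bundle and
$\mu(y)=1$, the class $y$ lies in the $\alpha$-orbit of $x$. This
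preorder has the four properties above. Indeed, $\mu$ is additive,
invariant and faithful, and preserves suprema. The class $x$ of a line
bundle satisfies $x\ll x$, is a summand of every larger class, and is not
a sum of two nonzero classes since $Y$ is connected. Hence $\leq_\Z$
implies $\sqsubseteq$. As $E$ is not trivial, $[E]\leq_\Z1$ fails.

\begin{thebibliography}{ACHMT}

\bibitem[AL]{AL}
M.~Alboiu and J.~Lutley,
{\it The stable rank of diagonal ASH algebras and crossed products by
minimal homeomorphisms}, M\"unster J. Math. {\bf 15} (2022), 167--220.

\bibitem[ACHMT]{ACHMT}
B.~Armstrong, L.~O. Clark, A.~an Huef, D.~Mart\'{\i}nez and I.~Tolich,
{\it A dichotomy for inverse-semigroup crossed products via dynamical
Cuntz semigroups}, arXiv:2601.07100.

\bibitem[BG]{BG}
A.~Ben-Artzi and I.~Gohberg,
{\it Inertia theorems for nonstationary discrete systems and dichotomy},
Linear Algebra Appl. {\bf 120} (1989), 95--138.

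\bibitem[Bl]{Bl}
B.~Blackadar, {\it Weak expectations and nuclear $C^*$-algebras},
Indiana Univ. Math. J. {\bf 27} (1978), 1021--1026.

\bibitem[BPWZ]{BPWZ}
J.~Bosa, F.~Perera, J.~Wu and J.~Zacharias,
{\it The dynamical Cuntz semigroup and ideal-free quotients of Cuntz
semigroups}, arXiv:2409.16274.

\bibitem[BH]{BH}
M.~Boyle and D.~Handelman,
{\it Orbit equivalence, flow equivalence and ordered cohomology},
Israel J. Math. {\bf 95} (1996), 169--210.

\bibitem[Br]{Br}
N.~P. Brown,
{\it AF embeddability of crossed products of AF algebras by the
integers}, J. Funct. Anal. {\bf 160} (1998), 150--175.

\bibitem[C]{C}
Y.~M. Chan,
{\it The Cuntz semigroup of the graph $C^*$-algebra of a finite graph},
arXiv:2610.01915.

\bibitem[CEI]{CEI}
K.~T. Coward, G.~A. Elliott and C.~Ivanescu,
{\it The Cuntz semigroup as an invariant for $C^*$-algebras},
J. Reine Angew. Math. {\bf 623} (2008), 161--193.

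\bibitem[H]{H}
G.~Higman, {\it The units of group-rings},
Proc. London Math. Soc. (2) {\bf 46} (1940), 231--248.

\bibitem[K1]{K1}
T.~Katsura,
{\it A construction of $C^*$-algebras from $C^*$-correspondences},
Advances in Quantum Dynamics, Contemp. Math. {\bf 335},
Amer. Math. Soc., 2003, 173--182.

\bibitem[K2]{K2}
T.~Katsura,
{\it On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. {\bf 217} (2004), 366--401.

\bibitem[MS]{MS}
P.~S. Muhly and B.~Solel,
{\it Tensor algebras over $C^*$-correspondences: representations,
dilations, and $C^*$-envelopes},
J. Funct. Anal. {\bf 158} (1998), 389--457.

\bibitem[Pi1]{Pi1}
M.~V. Pimsner,
{\it Embedding some transformation group $C^*$-algebras into
AF-algebras}, Ergodic Theory Dynam. Systems {\bf 3} (1983), 613--626.

\bibitem[Pi2]{Pi2}
M.~V. Pimsner,
{\it A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras
and crossed products by $\Z$}, Free Probability Theory,
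Fields Inst. Commun. {\bf 12}, Amer. Math. Soc., 1997, 189--212.

\bibitem[PV]{PV}
M.~Pimsner and D.~Voiculescu,
{\it Exact sequences for $K$-groups and Ext-groups of certain
cross-product $C^*$-algebras},
J. Operator Theory {\bf 4} (1980), 93--118.

\bibitem[Ra]{Ra}
T.~Rainone,
{\it Finiteness and paradoxical decompositions in $C^*$-dynamical
systems}, J. Noncommut. Geom. {\bf 11} (2017), 791--822.

\bibitem[Rn]{Rn}
A.~Rantzer, {\it On the Kalman--Yakubovich--Popov lemma},
Systems Control Lett. {\bf 28} (1996), 7--10.

\bibitem[RS]{RS}
L.~Robert and L.~Santiago, {\it A revised augmented Cuntz semigroup},
Math. Scand. {\bf 127} (2021), 131--160.

\bibitem[R{\o}]{Ro}
M.~R{\o}rdam,
{\it On the structure of simple $C^*$-algebras tensored with a
UHF-algebra, II}, J. Funct. Anal. {\bf 107} (1992), 255--269.

\bibitem[RW]{RW}
M.~R{\o}rdam and W.~Winter, {\it The Jiang--Su algebra revisited},
J. Reine Angew. Math. {\bf 642} (2010), 129--155.

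\bibitem[S]{S}
C.~Schafhauser,
{\it Cuntz--Pimsner algebras, crossed products, and $K$-theory},
J. Funct. Anal. {\bf 269} (2015), 2927--2946.

\bibitem[T]{T}
M.~Tomforde, {\it The ordered $K_0$-group of a graph $C^*$-algebra},
C. R. Math. Acad. Sci. Soc. R. Can. {\bf 25} (2003), 19--25.

\bibitem[U]{U}
Y.~Ueda, {\it Remarks on HNN extensions in operator algebras},
Illinois J. Math. {\bf 52} (2008), 705--725.

\end{thebibliography}

\end{document}
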